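\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}

\title{A sorting approach to generalizations of Schur's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Corteel and Lovejoy on
partitions in $2^n-1$ colors. Its difference conditions say that the
parts mark the ends of the decreasing runs of a word. Once an
unrestricted partition is adjoined to each side, the theorem follows by
sorting, as in MacMahon's work on the major index. The same
correspondence gives the two asymmetric extensions of the theorem, a
bounded version, and Dousse's generalization to overpartitions.
\end{abstract}
\maketitle

\section{Introduction}

Schur's theorem of 1926 \cite{Sc} states that partitions into distinct
parts congruent to $\pm1$ modulo $3$ are equinumerous with partitions
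having gaps of at least $3$ and no consecutive multiples of $3$. Andrews
\cite{An1,An2} placed it in two infinite families, Bressoud \cite{Br}
proved it bijectively, and Alladi and Gordon \cite{AG} refined it to a
statement about partitions in three colors. Corteel and Lovejoy
\cite{CL} brought these generalizations together by showing that
\[
\prod_{k=1}^{\infty}(1+y_1q^k)(1+y_2q^k)\cdots(1+y_nq^k)
\]
counts partitions in $2^n-1$ colors with difference conditions. Our
purpose is to give a simpler proof of their theorem.

A \emph{color} is a nonempty subset $c$ of $\{1,\dots,n\}$. (In
\cite{CL} it is encoded by the integer $\sum_{r\in c}2^{r-1}$.) Let
$\omega(c)$ be the number of elements of $c$. Put $\delta(c,c')=1$ if
$\max c<\min c'$, and $\delta(c,c')=0$ otherwise. The sum of the parts
of a partition $\lambda$ is written $|\lambda|$.

\begin{theorem}[Corteel--Lovejoy]\label{main}
Let $A(x_1,\dots,x_n;m)$ count the tuples $(\mu_1,\dots,\mu_n)$ with
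$|\mu_1|+\cdots+|\mu_n|=m$ in which each $\mu_r$ is a partition into
$x_r$ distinct parts. Let $B(x_1,\dots,x_n;m)$ count the partitions
$\lambda_1>\cdots>\lambda_s$ of $m$, with a color $c_i$ attached to each
$\lambda_i$, such that
\begin{itemize}
\item[(i)] $\lambda_s\ge\omega(c_s)$,
\item[(ii)] each $r$ belongs to exactly $x_r$ of the colors
$c_1,\dots,c_s$,
\item[(iii)] $\lambda_i-\lambda_{i+1}\ge\omega(c_i)+\delta(c_i,c_{i+1})$
for $1\le i<s$.
\end{itemize}
Then $A(x_1,\dots,x_n;m)=B(x_1,\dots,x_n;m)$.
\end{theorem}

For instance, $A(1,1,1;5)=6$, since six triples of positive integers
have sum $5$. Abbreviating the color $\{1,3\}$ to $13$, and so on, we
find on the other side
\[
(5_{123}),\quad(4_{12},1_3),\quad(4_{13},1_2),\quad(4_{23},1_1),\quad
(3_2,2_{13}),\quad(3_3,2_{12}).
\]

We know of three earlier routes to Theorem \ref{main}. The proof in
\cite{CL} is an induction on $n$, in which each stage removes a
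staircase, inserts parts one at a time, and redistributes colors to
repair the difference conditions. Dousse \cite{Do} proves a
generalization to overpartitions by $q$-difference equations and
induction. Finally, a conjugation in \cite[\S5]{CL} makes the theorem
equivalent to a colored form of the Andrews--Olsson identity \cite{AO},
which Bessenrodt \cite{Be1,Be2} proved with an insertion algorithm; see
Konan \cite{Ko} for a general bijection of this kind.

The proof given here needs no induction, recurrence, insertion algorithm
or $q$-series identity. We adjoin an unrestricted partition $\pi$ to
$(\mu_1,\dots,\mu_n)$ and sort all the parts into one Ferrers diagram.
The order in which the rows arrive forces certain columns to be present.
These columns form $\lambda$, and the others form an unrestricted
partition $\nu$, which cancels against $\pi$.

The ingredients have precedents. Sorting and then removing the forced
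columns is MacMahon's method for the major index \cite{Ma} (see
\cite[\S3.4]{An3}), and the version mixing strict and weak inequalities
belongs to Stanley's theory of $P$-partitions \cite{St}. A free
partition is split off in a similar way in the work of Dousse and Konan
on grounded partitions \cite{DK}. The word that we attach to $\lambda$
is the sequence of column colors in the conjugation of \cite[\S5]{CL}.
Our contribution is the observation that, after $\pi$ is adjoined,
MacMahon's method applies to this word and proves the whole theorem. No
result from these sources is assumed.

The proof also allows $\mu_1$ to be prescribed. Let $\omega_e(c)$ be the
number of elements of $c$ other than $1$, and let $\rho(\lambda)$ be the
sequence of the numbers
\begin{equation}\label{rho}
\lambda_i-\sum_{\ell=i}^{s}\omega_e(c_\ell),
\qquad\text{for those $i$ with $1\in c_i$.}
\end{equation}

\begin{theorem}\label{ext}
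Let $\sigma$ be a partition into $x_1$ distinct parts. The tuples
counted by $A(x_1,\dots,x_n;m)$ with $\mu_1=\sigma$ are equinumerous
with the partitions counted by $B(x_1,\dots,x_n;m)$ with
$\rho(\lambda)=\sigma$.
\end{theorem}

Summing over the $\sigma$ whose parts are congruent to $R$ modulo $M$,
or over those whose parts differ by at least $M$, gives the two
extensions proved in \cite[\S4]{CL}. Theorem \ref{ext} is implicit in
the argument there.

Section 2 illustrates the method, and Section 3, which can be read
without it, contains the complete proof of Theorem \ref{main}. Theorem
\ref{ext} is proved in Section 4. In Section 5 we bound the Ferrers
diagram to obtain a polynomial version of Theorem \ref{main} and
Dousse's theorem.

\section{Two small cases}

For $n=1$ there is nothing to prove, but the mechanism is already
visible. Merge $\mu_1=(4,2)$ with $\pi=(4,1)$, putting the part of $\pi$
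first in a tie. With the parts of $\mu_1$ in bold, the result is
$(4,\mathbf4,\mathbf2,1)$. A bold row is always longer than the row
below it, so a bold row in position $j$ forces a column of height $j$.
Here the forced columns make up $\lambda=(3,2)$, and deleting them
leaves $\nu=(2,2,1,1)$.

For $n=2$ we break ties in the order $\pi,\mu_2,\mu_1$, and record the
origin of each row by $\circ$, $2$ or $1$. If $\mu_1=(5,3,1)$,
$\mu_2=(4,3)$ and $\pi=(3,2)$, we get
\[
\begin{array}{c|ccccccc}
\text{position}&1&2&3&4&5&6&7\\ \hline
\text{length}&5&4&3&3&3&2&1\\
\text{origin}&1&2&\circ&2&1&\circ&1
\end{array}
\]
A row marked $1$ or $2$ again forces a column, with one exception: a $2$
followed directly by a $1$ need not be the longer of the two rows. Such
a pair forces only one column, to which we give the color $12$. Thus
$\lambda=(7_1,5_{12},2_2,1_1)$, and $\nu$ is a single column of height
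$6$.

This explains the conditions of Alladi and Gordon. A part of color $12$
takes up two positions, so it is at least $2$ and exceeds the next part
by at least $2$. The parts $(j+1)_1$ and $j_2$ cannot occur together,
because they would have been read as the single part $(j+1)_{12}$.

\section{Proof of Theorem \ref{main}}

Fix $x_1,\dots,x_n$. A \emph{word} is an infinite sequence
$w=w_1w_2\cdots$ in which each \emph{letter} $r\in\{1,\dots,n\}$ occurs
$x_r$ times and all other entries are \emph{blanks} $\circ$. A
\emph{run} of $w$ is a maximal string of adjacent, strictly decreasing
letters. Blanks belong to no run.

\medskip
$\bullet$ {\bf Step 1.} Make each run of a word into a part, whose size
is the position at which the run ends and whose color is its set of
letters. We claim that this is a bijection from words to colored
partitions $\lambda$ satisfying (i)--(iii).

The only possible way to recover a word from $\lambda$ is to write each
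$c_i$ as a decreasing block in positions
$\lambda_i-\omega(c_i)+1,\dots,\lambda_i$, with blanks elsewhere. The
blocks fit without overlapping exactly when $\lambda_s\ge\omega(c_s)$
and $\lambda_i-\lambda_{i+1}\ge\omega(c_i)$ for all $i<s$. Two blocks
touch when $\lambda_i-\lambda_{i+1}=\omega(c_i)$, and then they remain
separate runs exactly when $\min c_{i+1}\le\max c_i$, that is, when
$\delta(c_i,c_{i+1})=0$. Together these are conditions (i) and (iii),
while (ii) counts the letters. This proves the claim.

\medskip
$\bullet$ {\bf Step 2.} Take partitions $\mu_r$ into $x_r$ distinct
parts, for $1\le r\le n$, and an unrestricted partition $\pi$, padded
with infinitely many zeros. Label the parts of $\mu_r$ by $r$ and the
entries of $\pi$ by $\circ$. Sort them all into one list
$a_1\ge a_2\ge\cdots$, placing equal entries in the order
$\circ,n,n-1,\dots,1$ of their labels. The labels spell a word $w$, and
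the pair $(a,w)$ determines $(\mu_1,\dots,\mu_n;\pi)$. We claim that a
partition $a$ (padded with zeros) and a word $w$ arise in this way if
and only if
\begin{equation}\label{drop}
a_j>a_{j+1}\quad\text{whenever a run of $w$ ends at position $j$.}
\end{equation}

Indeed, \eqref{drop} says that within a stretch of equal entries of $a$,
a letter can be followed only by a smaller letter. Equivalently, each
stretch of equal positive entries carries some blanks (perhaps none) and
then some strictly decreasing letters (perhaps none), and the infinite
stretch of zeros carries only blanks. This says precisely that ties are
in the prescribed order and that each $\mu_r$ has distinct positive
parts.

\medskip
$\bullet$ {\bf Step 3.} Let $\lambda$ correspond to $w$ under Step 1, so
that the runs of $w$ end at $\lambda_1,\dots,\lambda_s$. The Ferrers
diagram of $a$ has $a_j-a_{j+1}$ columns of height $j$. Hence
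\eqref{drop} says that it has at least one column of each of the
distinct heights $\lambda_1,\dots,\lambda_s$. Deleting one column of
each of these heights leaves an arbitrary partition $\nu$. We therefore
have a bijection
\begin{equation}\label{bij}
(\mu_1,\dots,\mu_n;\pi)\longleftrightarrow(a,w)
\longleftrightarrow(\lambda;\nu)
\end{equation}
with $|\mu_1|+\cdots+|\mu_n|+|\pi|=|a|=|\lambda|+|\nu|$. If
$P(q)=\sum_\pi q^{|\pi|}$ is the generating function for all partitions,
this gives
\[
P(q)\sum_{m\ge0}A(x_1,\dots,x_n;m)q^m
=P(q)\sum_{m\ge0}B(x_1,\dots,x_n;m)q^m .
\]
Cancelling $P(q)$ proves the theorem. \qed

\medskip
\noindent{\bf Example.} Let $n=4$, $\mu_1=(6,3)$, $\mu_2=(5,3,1)$,
$\mu_3=(6,1)$, $\mu_4=(4)$ and $\pi=(5,2)$. Sorting gives the following
table, in which the last letter of each run is bold.
\[
\begin{array}{c|cccccccccccc}
j&1&2&3&4&5&6&7&8&9&10&11&\cdots\\ \hline
a_j&6&6&5&5&4&3&3&2&1&1&0&\cdots\\
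w_j&3&\mathbf1&\circ&\mathbf2&4&2&\mathbf1&\circ&3&\mathbf2&\circ&\cdots
\end{array}
\]
Thus $\lambda=(10_{23},7_{124},4_2,2_{13})$. The columns of $a$ have
heights $10,8,7,5,4,2$, so those of $\nu$ have heights $8,5$. The
weights agree: $29+7=23+13$.

\section{Proof of Theorem \ref{ext}}

Let $v$ have the letter $1$ in the positions given by the parts of
$\sigma$, and blanks elsewhere. In \eqref{bij}, erase the letters
$2,\dots,n$ from $w$, close up the gaps, and call the result $w'$. A
letter $1$ always ends its run, so it moves from a position $\lambda_i$
to the position \eqref{rho}. Hence $\rho(\lambda)$ is a partition into
distinct parts, and it equals $\sigma$ if and only if $w'=v$.

On the other hand, $w'$ is the word obtained by sorting $\mu_1$ and
$\pi$ alone. By Steps 2 and 3 with $n=1$, the pairs $(\mu_1;\pi)$ with
word $v$ have generating function $q^{|\sigma|}P(q)$. Restricting
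\eqref{bij} to $w'=v$ therefore gives
\[
q^{|\sigma|}P(q)\sum_{\mu_2,\dots,\mu_n}q^{|\mu_2|+\cdots+|\mu_n|}
=P(q)\sum_{\rho(\lambda)=\sigma}q^{|\lambda|},
\]
and we cancel $P(q)$ as before. \qed

\section{Further partition identities}

Two more results come from bounding the height or the width of the
diagram of $a$. Write $x=x_1+\cdots+x_n$ and
$(z)_k=\prod_{j=0}^{k-1}(1-zq^j)$. Recall that $1/(q)_k$ generates the
partitions with at most $k$ rows, or with at most $k$ columns, and that
$q^{k(k+1)/2}/(q)_k$ generates the partitions into $k$ distinct parts.
The case $n=2$ of the first result is due to Alladi and Berkovich
\cite[\S5]{AB}.

\begin{theorem}
For $L\ge x$, the colored partitions that satisfy {\rm(i)--(iii)} and
have no part larger than $L$ have generating function
\[
\frac{(q)_L}{(q)_{L-x}}\prod_{r=1}^{n}
\frac{q^{x_r(x_r+1)/2}}{(q)_{x_r}}.
\]
\end{theorem}

\noindent{\bf Proof.} Restrict \eqref{bij} to those $a$ with at most $L$
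rows. On the left this means that $\pi$ has at most $L-x$ rows. On the
right it means that no part of $\lambda$ exceeds $L$ and that $\nu$ has
at most $L$ rows. Equate the generating functions and multiply by
$(q)_L$. \qed

\medskip
The second result is the main theorem of \cite{Do}, stated as a
generating function.

\begin{theorem}[Dousse]
Consider the finite sequences $\kappa_1,\dots,\kappa_s$ of nonnegative
integers, with colors $c_1,\dots,c_s$ and with some terms overlined,
such that
\[
\kappa_i-\kappa_{i+1}\ge
\omega(c_{i+1})+\chi_{i+1}-1+\delta(c_i,c_{i+1})\qquad(1\le i<s),
\]
where $\chi_j$ is $1$ if $\kappa_j$ is overlined and $0$ if not. Give
such a sequence the weight
$y_1^{x_1}\cdots y_n^{x_n}d^{k}q^{\kappa_1+\cdots+\kappa_s}$, where
$x_r$ of its colors contain $r$ and $k$ of its terms are not overlined.
Then the sum of all the weights is
$\prod_{r=1}^n(-y_r)_\infty/(dy_r)_\infty$.
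\end{theorem}

\noindent{\bf Proof.} The sequences with every term overlined correspond
to the partitions $\lambda$ satisfying (i) and (iii), by
$\kappa_i=\lambda_i-\omega(c_i)$. Every sequence is obtained uniquely
from one of these by choosing a set of indices and, for each chosen $j$,
removing the overline from the $j$th term and subtracting $1$ from all
earlier terms. So we must show that
\begin{equation}\label{over}
\sum_\lambda y_1^{x_1}\cdots y_n^{x_n}q^{|\lambda|-x}
\prod_{j=1}^{s}(1+dq^{1-j})
=\prod_{r=1}^n\frac{(-y_r)_\infty}{(dy_r)_\infty},
\end{equation}
where $s$ and the $x_r$ now vary with $\lambda$.

Let $K\ge0$ and restrict \eqref{bij} to those $a$ with at most $K$
columns. On the left all parts are then at most $K$, and on the right
$\nu$ has at most $K-s$ columns. Summing over $x_1,\dots,x_n$, we get
\[
\frac{1}{(q)_K}\prod_{r=1}^n(-y_rq)_K
=\sum_{\lambda:\ s\le K}
\frac{y_1^{x_1}\cdots y_n^{x_n}q^{|\lambda|}}{(q)_{K-s}}.
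\]
Multiply by $(q)_K$ and replace each $y_r$ by $y_r/q$. The result is
\eqref{over} at $d=-q^K$, where the terms with $s>K$ vanish. On each
side of \eqref{over}, the coefficient of $y_1^{x_1}\cdots y_n^{x_n}$ is
a polynomial in $d$ of degree at most $x$ over $\mathbb{Q}((q))$. These
polynomials agree at infinitely many points, so they are equal. \qed

\section{Concluding remarks}

Because $P(q)$ is cancelled at the end, the proof does not directly pair
the tuples counted by $A$ with the partitions counted by $B$, as the
longer construction in \cite{CL} does. In exchange, all $n$ partitions
are handled at once, and both terms in the difference condition acquire
a meaning: $\omega$ is the length of a run, and $\delta$ is the blank
needed to keep two runs apart. It would be interesting to know which
other identities from the method of weighted words reduce to sorting
when a free partition is adjoined.

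\end{document}
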